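\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Hex}{\mathrm{Hex}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFA}{\mathrm{ZFA}}
\newcommand{\PAx}{\mathrm{PAx}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ap}{\mathrm{ap}}

\title{Boolean Exact Completions and the Presentation Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The presentation axiom says that every set is a quotient of a projective set. It holds for setoids, and the question whether it is classically equivalent to the axiom of choice goes back to Blass (1979). We show that it is not, if either foundation or replacement is omitted from ZF. Without foundation it does not even imply choice for pairs, and in Zermelo set theory it does not imply that the reals can be well-ordered. It follows that there is a path category with weak homotopy $\Pi$-types whose homotopy exact completion is a well-pointed topos in which choice fails, something that is impossible under function extensionality. For ZF itself the question remains open, but we show that a counterexample satisfying the Kinna--Wagner principle would have to contain $0^\sharp$.
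\end{abstract}

\maketitle

\section{Introduction}

The presentation axiom of the title states that every set is a surjective image of a projective set, a set being projective when the axiom of choice holds for the families indexed by it. In categorical language it states that the category of sets is an exact completion. The axiom was put forward by Aczel \cite{aczel} in constructive set theory and studied by Blass \cite{blass} in the classical setting. It implies dependent choice, and it gives every module a projective resolution.

The axiom is hard to avoid when sets are built out of types (see also \cite{ep}). Van den Berg and Moerdijk \cite{bm} describe that construction as the homotopy exact completion $\Hex(\C)$ of a path category $\C$, and show that the objects of $\C$ become projectives which cover all other objects. They also show that $\Hex(\C)$ is locally cartesian closed as soon as $\C$ has weak homotopy $\Pi$-types, for which function extensionality is not assumed. Their aim is to obtain models of set theory in this way, and one may ask how much choice such models are bound to satisfy once their logic is classical. With function extensionality the answer is full choice, by an argument of Carlstr\"om \cite{carlstrom} (see also \cite{ml}). Without it we meet a problem which goes back to \cite{blass}: does the presentation axiom imply the axiom of choice?

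Blass proved that it does in every model with ``small violations of choice'', and hence in all the ordinary permutation models and symmetric extensions. As far as we know, no classical model of the presentation axiom without choice has been found since, whether for ZF, for set theory with atoms, for Zermelo set theory or for the theory of well-pointed toposes. In this paper we give models for the last three of these. We have not been able to settle the case of ZF.

The paper is arranged as follows. In Section 2 we relate the presentation axiom to path categories and explain why function extensionality has to fail. In Section 3 we use realizability to produce a universe of non-extensional sets which has a definable choice operator.

Section 4 contains the main results. We take the elements of this universe as atoms, and obtain a model of ZF with a proper class of atoms in which the presentation axiom holds (Theorem \ref{model}) while choice fails for a family of pairs (Theorem \ref{main}). Its projectives form a path category with a Boolean homotopy exact completion in which choice fails (Corollary \ref{pathcat}). A forcing argument then gives a model of ZF in which every set of rank below $\omega+\omega$ has a projective cover and the reals cannot be well-ordered; in particular, it gives a model of Zermelo set theory with the presentation axiom and without choice (Theorem \ref{zermelo}). So a proof in ZF that the presentation axiom implies choice would have to use both foundation and replacement.

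Finally, in Section 5 we show that foundation is a real obstacle. If $0^\sharp$ does not exist and every set can be coded by a set of ordinals, or within a fixed finite number of power sets above the ordinals, then the presentation axiom does imply choice (Theorem \ref{kw}).

The method of Section 3 is a form of Krivine's classical realizability \cite{krivine03,krivine12}. We present it as Kleene realizability combined with Friedman's translation \cite{friedman78}, in the spirit of \cite{os}. The operator we call $\nabla$, the non-extensional choice principle and the use of a non-trivial $\nabla 2$ to refute well-orderability are all due to Krivine; we only replace his instruction ``quote'' by the recursion theorem. Krivine collapses the non-extensional universe to an extensional one, and obtains models of ZF with dependent choice. Our starting point is the observation that the sets $\nabla y$ are the projective covers one is looking for, so that they should be kept. We give full proofs, and no familiarity with Krivine's work is needed.

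\section{Boolean exact completions}

\subsection{Projective sets.} All set theories in this paper are classical. By $\ZFA$ we mean $\ZF$, including the collection scheme, modified so as to allow atoms; the atoms may form a proper class. A set is \emph{pure} if there are no atoms in its transitive closure.

\begin{defi}
A set $P$ is \emph{projective} if every family of non-empty sets indexed by $P$ has a choice function. The \emph{presentation axiom} $\PAx$ says that every set is a surjective image of a projective set. We write $\AC_2$ for the statement that every family of two-element sets has a choice function.
\end{defi}

Subsets and finite sums of projective sets are projective. So is a product $P\times Q$ of projective sets, since we may choose for each $p\in P$ a choice function on $\{p\}\times Q$. As $\PAx$ implies dependent choice \cite{aczel,blass}, it also implies that $\omega$ is projective.

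\subsection{Path categories.} We use the terminology of \cite{bm} and the following facts from Sections 3 and 4 of that paper. For a path category $\C$ the category $\Hex(\C)$ is exact. The functor $i\colon\C\to\Hex(\C)$ preserves finite products and induces a full embedding of the homotopy category. The objects $iX$ are projective, and every object is covered by one of them. If $\C$ is homotopy extensive, then $\Hex(\C)$ is a pretopos and $i$ sends homotopy sums to sums. Any category with finite limits is a path category, with all maps as fibrations and the isomorphisms as weak equivalences, and for this structure $\Hex$ is the ordinary exact completion.

\begin{prop}\label{projectives}
In a model of $\ZFA+\PAx$ the projective sets form a homotopy extensive path category $\C$ with a homotopy natural numbers object and weak homotopy $\Pi$-types, and $\Hex(\C)$ is equivalent to the category of sets.
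\end{prop}
\begin{proof}
The projective sets contain $\omega$ and are closed under finite limits and finite sums. We give them the path structure just described. For maps $X\to J\to I$ between projective sets, take the dependent product in the category of sets and cover it by a projective set $P$. Any map from a projective set to the dependent product lifts to $P$, so $P$ is a weak $\Pi$-type. The last statement holds because an exact category is the exact completion of any full subcategory of projectives covering all its objects \cite[Theorem 16]{cv}.
\end{proof}

A homotopy exponential differs from a weak one in that transposes are unique up to homotopy. This is function extensionality \cite[Section 5]{bm}, and the next proposition is a categorical form of Carlstr\"om's argument.

\begin{prop}\label{funext}
Let $\C$ be a homotopy extensive path category with homotopy exponentials. If $\Hex(\C)$ is Boolean, then all its covers split.
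\end{prop}
\begin{proof}
Let $Y$ be any object and $q\colon iX\to Y$ a cover. The kernel pair of $q$ is complemented, so it is classified by a map $\chi\colon X\times X\to 2$ in $\C$. Let $c\colon X\to 2^X$ be its transpose. For $u,v\colon Z\to X$ we have $cu\simeq cv$ if and only if $\chi(u\times 1)\simeq\chi(v\times 1)$, and this holds if and only if $q\circ iu=q\circ iv$. Since the objects $iZ$ cover all objects, $q$ and $ic$ have the same kernel pair. So $Y$ is a subobject of the projective $i(2^X)$. It is complemented, and a summand of a projective object in a pretopos is projective.
\end{proof}

\section{Realizability}

\subsection{Definition.} Fix a countable model $V$ of $\ZF+V{=}L$. All sets and numbers in this section are those of $V$, and whenever we choose a set with some property we take the least one in the order of $L$. Formulas are those of the metatheory.

We write $e\cdot n$ for Kleene application, associating to the left. An expression $\lambda x.t$ denotes an index obtained from the $s$-$m$-$n$ theorem, so it is always defined. For $a,b\subseteq\omega$ we put
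\[ a\Rightarrow b=\{\,e : e\cdot n \text{ is defined and lies in } b \text{ for all } n\in a\,\}. \]
Our interpretation depends on a parameter $A\subseteq\omega$, and we write $a^\perp$ for $a\Rightarrow A$. Note that $\emptyset^\perp=\omega$.

\begin{defi}
The language $\mathcal L$ has one unary predicate symbol $T$, and an $n$-ary function symbol for each function of $A,x_1,\dots,x_n$ which is definable in $V$ without parameters. Formulas are built from $\bot$ and the $T(t)$ by means of $\to$, $\forall x$ and a bounded quantifier $(\forall x\eps t)$. Given $A$ and values in $V$ for the variables, each term has a value in $V$, and each formula $\varphi$ has a set $|\varphi|\subseteq\omega$ of \emph{realizers}:
\begin{align*}
|\bot|&=A, & |\varphi\to\psi|&=|\varphi|\Rightarrow|\psi|,\\
|T(t)|&=(t\cap\omega)^\perp, & |\forall x\,\varphi|&=\textstyle\bigcap_x|\varphi(x)|,
\end{align*}
\[ |(\forall x\eps t)\,\varphi|=\{\,e : e\cdot n\in|\varphi(x)| \text{ whenever } n\in\omega \text{ and } (x,n)\in t\,\}. \]
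A formula is \emph{valid} if one and the same number realizes it for all $A$ and all values of the variables.
\end{defi}

The other connectives and quantifiers are defined classically, with $\neg\varphi$ standing for $\varphi\to\bot$. Let $\delta(x,y)$ be $\omega$ if $x=y$ and $\emptyset$ otherwise, and let $m(x,y)=\{n\in\omega:(x,n)\in y\}$. We abbreviate
\[ s\neq t\ :\equiv\ T(\delta(s,t)),\qquad s=t\ :\equiv\ \neg(s\neq t),\qquad s\eps t\ :\equiv\ \neg T(m(s,t)). \]
Thus $|s\neq t|$ is $\omega^\perp$ if $s$ and $t$ have the same value, and $\omega$ if they do not.

\begin{lemm}\label{sound}
The valid formulas are closed under classical first-order logic, and $(\forall x\eps t)\,\varphi\leftrightarrow\forall x\,(x\eps t\to\varphi)$ is valid.
\end{lemm}
\begin{proof}
The axioms for implication are realized by the combinators and those for $\forall$ by the identity, while modus ponens and generalisation preserve validity. It remains to find a realizer $d_\varphi$ of $\neg\neg\varphi\to\varphi$ depending on $\varphi$ only. We take
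\[ d_\bot=\lambda u.\,u\cdot(\lambda a.a),\qquad d_{T(t)}=\lambda u.\lambda n.\,u\cdot(\lambda v.\,v\cdot n),\qquad d_{\forall x\varphi}=d_\varphi, \]
and for both $\psi\to\varphi$ and $(\forall x\eps t)\,\varphi$ we take
\[ \lambda u.\lambda n.\,d_\varphi\cdot\big(\lambda k.\,u\cdot(\lambda e.\,k\cdot(e\cdot n))\big). \]
The two directions of the equivalence are realized by
\[ \lambda e.\lambda z.\,d_\varphi\cdot\big(\lambda k.\,z\cdot(\lambda n.\,k\cdot(e\cdot n))\big)\quad\text{and}\quad\lambda u.\lambda n.\,u\cdot(\lambda v.\,v\cdot n).\qedhere \]
\end{proof}

\begin{lemm}\label{normal}
For each formula $\varphi(\bar x)$ there is a function symbol $F_\varphi$, whose values in $V$ are subsets of $\omega$, such that $\varphi(\bar x)\leftrightarrow T(F_\varphi(\bar x))$ is valid.
\end{lemm}
\begin{proof}
Put $F_\varphi(\bar x)=|\neg\varphi(\bar x)|$, so that $|T(F_\varphi(\bar x))|=|\neg\neg\varphi(\bar x)|$.
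\end{proof}

\subsection{Equations.} Let $\nabla y=y\times\{0\}$, and let $\chi(x,y)$ be $1$ if $x\in y$ and $0$ otherwise. By a \emph{Horn fact} we mean an implication $E_1\wedge\dots\wedge E_k\to E$ which is true in $V$ for all $A$ and all values of the variables, where $k\geq 0$ and each of $E_1,\dots,E_k,E$ has the form $s=t$ or $s\in t$. We regard it as a formula of $\mathcal L$ by reading $s\in t$ as $s\eps\nabla t$.

\begin{lemm}\label{horn}
The axioms of equality, the formula $0\neq 1$ and all Horn facts are valid.
\end{lemm}
\begin{proof}
Any number realizes $0\neq 1$. The formula $\varphi(x)\to\neg\varphi(y)\to x\neq y$ is realized by $\lambda u.\lambda v.\lambda j.\,v\cdot u$. The formulas $T(m(x,\nabla y))$ and $\chi(x,y)\neq 1$ imply each other, in both directions by $\lambda u.\lambda j.\,u\cdot 0$. So $x\eps\nabla y$ is equivalent to an equation, and we need only consider Horn facts made up of equations. These include reflexivity.

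We claim that $E_1\to\dots\to E_k\to\neg(s\neq t)$ is realized by
\[ \lambda u_1\dots\lambda u_k.\lambda v.\;u_1\cdot\big(\lambda j.\,u_2\cdot(\cdots u_k\cdot(\lambda j.\,v\cdot 0)\cdots)\big). \]
Indeed, if $E_l$ is false then $u_l$ sends every number into $A$, and if it is true then $u_l$ sends every element of $\omega^\perp$ into $A$. So the body of the term has its value in $A$, provided that $v\cdot 0\in A$ in case all the $E_l$ are true. But in that case $s$ and $t$ have the same value, so $v\in\omega^\perp$.
\end{proof}

\subsection{Sets and choice.} Let $\dom(y)=\{x:\exists n\,(x,n)\in y\}$ and $N=\{(n,n):n\in\omega\}$.

\begin{prop}\label{sets}
The following are valid.
\begin{enumerate}
\item[(i)] $x\eps y\to x\eps\nabla\dom(y)$. In particular, $n\eps N\to n\eps\nabla\omega$.
\item[(ii)] $\exists s\eps\nabla\Pow(y\times\omega)\ \forall x\,\big(x\eps s\leftrightarrow x\eps\nabla y\wedge\varphi(x,\bar z)\big)$, for each formula $\varphi$.
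\item[(iii)] The Peano axioms for $N$ with $0$ and $n\mapsto n+1$, including induction for all formulas of $\mathcal L$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The formula $(\forall x\eps y)\,x\eps\nabla\dom(y)$ is realized by $\lambda n.\lambda v.\,v\cdot 0$.

(ii) Take the term $s=\{(x,n): x\in y,\ n\in|\varphi(x,\bar z)|\}$. That $s\in\Pow(y\times\omega)$ is a Horn fact. The formula $(\forall x\eps s)\,x\eps\nabla y$ is realized as in (i), the formula $(\forall x\eps s)\,\varphi$ by the identity, and $(\forall x\eps\nabla y)(\varphi\to x\eps s)$ by $\lambda j.\lambda n.\lambda v.\,v\cdot n$.

(iii) The formulas $0\eps N$ and $(\forall n\eps N)\,n+1\eps N$ are realized by $\lambda v.\,v\cdot 0$ and $\lambda n.\lambda v.\,v\cdot(n+1)$. By Lemma \ref{horn} the successor is injective on $\nabla\omega$ and omits $0$. If $u$ realizes $\varphi(0)$ and $v$ realizes $(\forall n\eps N)(\varphi(n)\to\varphi(n+1))$, then primitive recursion yields, effectively in $u$ and $v$, an index $e$ with $e\cdot 0=u$ and $e\cdot(n+1)=v\cdot n\cdot(e\cdot n)$. This index realizes $(\forall n\eps N)\,\varphi(n)$.
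\end{proof}

\begin{prop}\label{choice}
For each formula $\varphi(\bar x,y)$ there is a function symbol $f$ such that
\[ \exists y\,\varphi(\bar x,y)\to(\exists n\eps N)\,\varphi(\bar x,f(\bar x,n)) \]
is valid.
\end{prop}
\begin{proof}
Let $f(\bar x,n)$ be a set $y$ with $n\notin|\neg\varphi(\bar x,y)|$ if there is one, and $\emptyset$ otherwise. We realize the contrapositive. Suppose that $u$ realizes $(\forall n\eps N)\,\neg\varphi(\bar x,f(\bar x,n))$. By the recursion theorem we can compute from $u$ a number $n$ such that $n$ and $u\cdot n$ are indices of the same partial function. Whether a number realizes a negation depends only on the partial function it codes, so
\[ n\in|\neg\varphi(\bar x,f(\bar x,n))|. \]
By the definition of $f$ this means that $n\in|\neg\varphi(\bar x,y)|$ for all $y$. So $n$ realizes $\forall y\,\neg\varphi(\bar x,y)$.
\end{proof}

\subsection{Non-standard elements.} So far nothing excludes that $\nabla 2$ consists of $0$ and $1$ only. We will need a third element $b$, and a number $k$ which is infinite ``to the extent $b$''. Let $g(b,k,n)$ be $1$ if $b=1$ and $k\leq n$, and $0$ otherwise, and let $\Theta$ be the sentence
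\[ \exists b\eps\nabla 2\ \ \exists k\eps\nabla\omega\ \big(\,b\neq 0\ \wedge\ b\neq 1\ \wedge\ (\forall n\eps N)\,g(b,k,n)=0\,\big). \]

\begin{prop}\label{theta}
The sentence $\Theta$ is consistent with the valid sentences.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{sound} the sentence $\neg\Theta$ is then valid. So there is a number $e$ such that for all $A\subseteq\omega$, $b\in 2$ and $k\in\omega$ we have $e\cdot u\cdot v\cdot w\in A$ whenever
\[ u\in|b\neq 0|,\qquad v\in|b\neq 1|,\qquad w\in|(\forall n\eps N)\,g(b,k,n)=0|. \]
Let $c_j$ be an index of the constant function with value $j$, and let $r=\lambda u.\,u\cdot 0$, which realizes every true equation. By the recursion theorem there is a number $w$ such that $w\cdot n=c_1$ if the computation of $e\cdot c_0\cdot c_1\cdot w$ halts with value $0$ in at most $n$ steps, and $w\cdot n=r$ otherwise.

If this computation does not halt with value $0$, then $w\cdot n=r$ for all $n$. For $A=\{0\}$ and $b=k=0$ the numbers $c_0,c_1,w$ then realize the three premises, so the computation does halt with value $0$. Hence it halts with value $0$ in any case, say after exactly $k$ steps.

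Now take $A=\{1\}$, $b=1$ and this $k$. Then $c_0\in|1\neq 0|$ and $c_1\in|1\neq 1|$. For $n<k$ the equation $g(b,k,n)=0$ is true and $w\cdot n=r$. For $n\geq k$ we have $w\cdot n=c_1$, which realizes every negation and hence every equation. So $c_0,c_1,w$ again realize the premises and the value of the computation is $1$, a contradiction.
\end{proof}

\section{Independence of the axiom of choice}

\subsection{A model with atoms.} Let $\M$ be a countable model of $\Theta$ and the valid sentences. By Lemma \ref{horn} we may assume that $=$ is interpreted as identity. Fix witnesses $b,k\in\M$ for $\Theta$. From now on ``definable'' means definable with parameters. We identify $\nabla y$ and $N$ with their classes of $\varepsilon$-members, and call a definable class in $\M$ \emph{small} if it is contained in some $\nabla y$. The ordered pair of $V$ gives an injective pairing function on $\M$, by Lemma \ref{horn}.

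\begin{lemm}\label{small}
The following hold in $\M$.
\begin{enumerate}
\item[(i)] If $\varphi(\bar x,y)$ is a formula, some definable function picks a witness $y$ for each $\bar x$ that has one.
\item[(ii)] The small classes are exactly the classes $\{x:x\eps s\}$. For each small class $X$ there is a small class of elements $s$ representing in this way all definable subclasses of $X$.
\item[(iii)] Finite classes and $N$ are small. The union of a definable family of small classes with a small index class is small. Hence products and definable images of small classes are small.
\end{enumerate}
\end{lemm}
\begin{proof}
For (i), take $f(\bar x,n)$ for the least suitable $n\in N$ in Proposition \ref{choice}. Part (ii) is Proposition \ref{sets}(i) and (ii).

For (iii), the statements $x_l\in\{x_1,\dots,x_n\}$ are Horn facts, and $N\subseteq\nabla\omega$. Let $(X_j)$ be a family of small classes, defined from a parameter $z$ and indexed by a subclass of $\nabla y$. By Proposition \ref{choice} there is a function symbol $f$ such that each $X_j$ is contained in $\nabla f(j,z,n)$ for some $n\in N$. By a Horn fact, all the $X_j$ are then contained in $\nabla u$, where $u$ is the term $\bigcup\{f(j,z,n):j\in y,\ n\in\omega\}$.
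\end{proof}

\begin{theo}\label{model}
There is a model $\N$ of $\ZFA$, interpreted in $\M$, whose atoms are the elements of $\M$ and in which:
\begin{enumerate}
\item[(i)] the sets of atoms, and of tuples of atoms, are exactly the small classes;
\item[(ii)] every set of atoms is projective;
\item[(iii)] every set is a surjective image of a set of atoms.
\end{enumerate}
In particular, $\N$ satisfies $\PAx$.
\end{theo}
\begin{proof}
We use the familiar interpretation of extensional sets as well-founded graphs (compare \cite{friedman73}). By Lemma \ref{small}(ii), quantification over small classes is first-order in $\M$. A \emph{picture} consists of a small class of nodes, a well-founded relation $E$ on it, a distinguished node, and a partial function assigning elements of $\M$ as labels to some of the nodes without $E$-predecessors. A \emph{bisimulation} between two pictures is a relation such that any two related nodes either carry the same label, or are both unlabelled and such that each predecessor of either is related to a predecessor of the other. Any two pictures have a largest bisimulation, and we identify them if it relates their distinguished nodes.

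The elements of $\N$ are the pictures up to this identification. A picture is an atom if its distinguished node is labelled, and we identify that atom with its label. The members of any other picture are obtained by moving the distinguished node to one of its predecessors. So the members of a set form a definable family of pictures with a small index class. Conversely, every such family is the family of members of a set: take the disjoint union of the pictures, which is small by Lemma \ref{small}(iii), and add a new distinguished node whose predecessors are the old ones.

This gives pairing, union and separation. With Lemma \ref{small}(i) it gives collection, and with Lemma \ref{small}(ii) it gives power sets. Extensionality holds because two unlabelled nodes with the same members can be added to the largest bisimulation. Foundation holds because $E$ is well-founded. The ordered class $N$ with a new top node is a picture of $\omega$, so infinity holds.

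Statements (i) and (iii) follow from the description of sets as small families. For (ii), suppose that we have a family of non-empty sets indexed by a set of atoms. By Lemma \ref{small}(i) we can definably choose, for each of these atoms, a picture of an element of the corresponding set. This small family of choices is a choice function in $\N$.
\end{proof}

By (i), the restriction of a function symbol to a set of atoms is a function in $\N$. The set $N$ satisfies the Peano axioms in $\N$, and we identify it with the natural numbers of $\N$. The addition given by the function symbol $+$ is the usual one, since the recursion equations are Horn facts.

\subsection{Choice for pairs.} The choice operator of $\M$ does not respect equivalence relations. The reason is Lemma \ref{normal}: each definable property of an atom depends only on a subset of $\omega$ computed from it by a function of $V$, and this makes the partition calculus of $V$ applicable.

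\begin{theo}\label{main}
The principle $\AC_2$ fails in $\N$. So if $\ZF$ is consistent, then so is $\ZFA+\PAx+\neg\AC_2$.
\end{theo}
\begin{proof}
Let $\kappa$ be the constant denoting $\beth_\omega$ in $V$. In $\N$, let $I$ be the set of injective sequences $\sigma\colon N\to\nabla\kappa$, and let $S\colon I\to I$ be the shift, $(S\sigma)(n)=\sigma(n+1)$. Call $\sigma$ and $\tau$ equivalent if $S^p\sigma=S^q\tau$ for some $p,q$. By injectivity, $p-q$ is then determined by $\sigma$ and $\tau$. So each equivalence class has exactly two colourings by $0$ and $1$ in which $\sigma$ and $S\sigma$ always get different colours. If $\AC_2$ holds, there is therefore a function $c\colon I\to 2$ with
\[ c(S\sigma)\neq c(\sigma)\quad\text{for all }\sigma\in I. \]

In $V$, let $\ap(s,n)$ be $s(n)$ if $s$ is a finite sequence in $\kappa$ of length greater than $n$, and $0$ otherwise. Each atom $s$ determines a sequence $\sigma_s\colon N\to\nabla\kappa$ in $\N$, by $\sigma_s(n)=\ap(s,n)$. Let $\varphi(s,z)$ be a formula of $\mathcal L$, with a parameter $z\in\M$, expressing that $\sigma_s\in I$ and $c(\sigma_s)=1$. Let $F=F_\varphi$ be as in Lemma \ref{normal}.

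We define in $V$ two functions $s$ and $s'$ of the variables $b,k,z$. Suppose that $b=1$ and $k\in\omega$. Then $F(-,z)$ colours the increasing $k$-tuples in $\kappa$ with at most $2^{\aleph_0}$ colours. By the Erd\H{o}s--Rado theorem \cite[Theorem 9.6]{jech} there is an infinite homogeneous set. So we can choose $\alpha_0<\dots<\alpha_k$ such that
\[ s=(\alpha_0,\dots,\alpha_{k-1})\quad\text{and}\quad s'=(\alpha_1,\dots,\alpha_k) \]
have the same colour. In all other cases let $s$ and $s'$ both be the empty sequence. Checking the cases $b=0$ and $b=1$, we see that the following are Horn facts, under the hypotheses $b\in 2$ and $k,n,j\in\omega$:
\begin{gather}
F(s,z)=F(s',z),\label{h1}\\
g(b,k,n+1)=0\ \to\ \ap(s',n)=\ap(s,n+1),\label{h2}\\
g(b,k,n+j+1)=0\ \wedge\ \ap(s,n)=\ap(s,n+j+1)\ \to\ b=0.\label{h3}
\end{gather}

Now evaluate $s$ and $s'$ in $\M$, at our fixed $b$, $k$ and $z$. Recall that $b\neq 0$ and that $g(b,k,n)=0$ for all $n\in N$. So $\sigma_s$ is injective by \eqref{h3}, and $\sigma_{s'}=S\sigma_s$ by \eqref{h2}. But $\varphi(s,z)\leftrightarrow\varphi(s',z)$ by \eqref{h1} and Lemma \ref{normal}. Hence $c(\sigma_s)=c(S\sigma_s)$, a contradiction.
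\end{proof}

\begin{rema}
As usual, the atoms can be traded for sets satisfying $x=\{x\}$, so that Theorem \ref{main} is also a statement about $\ZF$ without foundation. Since the Boolean prime ideal theorem and the statement that every set can be linearly ordered both imply $\AC_2$, neither follows from $\PAx$ in these theories. Free modules on projective sets are projective, so $\AC_2$ does not follow from the existence of projective resolutions for all modules either.
\end{rema}

\begin{coro}\label{pathcat}
If $\ZF$ is consistent, there is a homotopy extensive path category $\C$, with a homotopy natural numbers object and weak homotopy $\Pi$-types, such that $\Hex(\C)$ is a well-pointed topos in which the axiom of choice fails.
\end{coro}
\begin{proof}
Apply Proposition \ref{projectives} to $\N$.
\end{proof}

A well-pointed topos is Boolean, so by Proposition \ref{funext} the word ``weak'' cannot be omitted here.

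\subsection{Pure sets.} We will now move part of this structure into the pure sets. Write $W=\nabla\omega$. In the next lemma the operations inside $\nabla(\,\cdot\,)$ are function symbols, and those outside are the operations of $\N$.

\begin{lemm}\label{sizes}
In $\N$, for all atoms $y,y'$:
\begin{enumerate}
\item[(i)] $\nabla(y\times y')\cong\nabla y\times\nabla y'$, and $W\times W\cong W$;
\item[(ii)] if $\nabla y$ is non-empty, then $\nabla\Pow(y)$ injects into $(\nabla 2)^{\nabla y}$;
\item[(iii)] $\nabla\Pow(y\times\omega)$ maps onto $\Pow(\nabla y)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (i) holds because the equations for pairing and projections are Horn facts. For (ii), send $z$ to $\chi(-,z)$. In $V$, let $t(z,z',x_0)$ be an element of the symmetric difference of $z$ and $z'$ if $z\neq z'$, and $x_0$ otherwise. Under the hypotheses $x_0\in y$ and $z,z'\in\Pow(y)$, both $t\in y$ and $\chi(t,z)=\chi(t,z')\to z=z'$ are Horn facts. So the map is injective. Part (iii) follows from Proposition \ref{sets}(ii) and Theorem \ref{model}(i).
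\end{proof}

\begin{theo}\label{zermelo}
If $\ZF$ is consistent, then it is consistent with $\ZF$ that the reals cannot be well-ordered, while every set of rank below $\omega+\omega$ is a surjective image of a projective set of rank below $\omega+\omega$. Consequently, $\PAx$ does not imply that the reals can be well-ordered in Zermelo set theory with foundation.
\end{theo}
\begin{proof}
Let $\mathbb P\in\N$ be the poset of finite sequences in $W$, ordered by extension, and let $G$ be generic over $\N$. Then $\N[G]$ is a model of $\ZFA$ in which $W$ and $\mathbb P$ are countable. By Lemma \ref{sizes}(i) there is an injection $\mathbb P\to W$ in $\N$; we call the image of a condition its code. In particular, $\mathbb P$ is projective in $\N$. We show in three steps that the pure sets of $\N[G]$ form a model of the first statement. Its level $V_{\omega+\omega}$ is then a model for the second.

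\emph{Step 1: every projective set $P$ of $\N$ is projective in $\N[G]$.} Let $(Y_p)_{p\in P}$ be a family of non-empty sets in $\N[G]$, and fix a name for it. Working in $\N$, choose for each pair $(p,r)\in P\times\mathbb P$ a name $\tau(p,r)$ which $r$ forces to be an element of $Y_p$, whenever there is such a name. This is possible by collection and the projectivity of $P\times\mathbb P$. In $\N[G]$, enumerate $\mathbb P$, and send $p$ to the value of $\tau(p,r)$ for the first $r\in G$ for which it is defined.

\emph{Step 2: the reals of $\N[G]$ cannot be well-ordered.} By Lemma \ref{sizes}(ii) the set $R=\nabla\Pow(\omega)$ injects into $(\nabla 2)^W$, and hence into the reals of $\N[G]$. So it suffices to show that $R$ cannot be well-ordered. In $V$, let $b*x$ be $x$ if $b=1$ and $\emptyset$ otherwise. For our fixed $b\in\M$ put
\[ R_b=\{x\in R: b*x=x\},\qquad R_{1-b}=\{x\in R:(1-b)*x=x\}. \]
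Both sets contain the atom denoted by $\emptyset$, so if $R$ could be well-ordered, one of them would map onto the other. The conditions $b\neq 0$ and $b\neq 1$ are symmetric in $b$ and $1-b$, so it is enough to show that no function $h\colon R_b\to R_{1-b}$ in $\N[G]$ is surjective.

Fix a name $\dot h$ for $h$. The relation ``$j$ is the code of a condition forcing $\dot h(x)=w$'' is definable in $\M$ from a parameter $z$. Let $f(x,j,z,n)$ be the function symbol which Proposition \ref{choice} provides for witnessing $w$. For each $x\in R_b$ some condition in $G$ decides $\dot h(x)$, so
\[ h(x)=f(x,j,z,n)\quad\text{for some } j,n\in W. \]
In $V$, let $d(b,z)$ be a subset of $\omega$ different from all the sets $f(\emptyset,j,z,n)$ with $j,n\in\omega$ if $b=0$, and let it be $\emptyset$ otherwise. Under the hypotheses $b\in 2$ and $j,n\in\omega$ we have the Horn facts $d(b,z)\in\Pow(\omega)$, $(1-b)*d(b,z)=d(b,z)$ and
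\[ b*x=x\ \wedge\ f(x,j,z,n)=d(b,z)\ \to\ b=1. \]
Since $b\neq 1$ in $\M$, the atom $d(b,z)$ is an element of $R_{1-b}$ outside the range of $h$.

\emph{Step 3: the projective covers.} In $V$, put $y_0=\omega$ and $y_{n+1}=\Pow((y_n\times\omega)\times\omega)$. The non-empty sets $P_n=\nabla y_n$, for $n\in N$, form a sequence in $\N$, and they are projective in $\N[G]$ by Step 1. By Lemma \ref{sizes}, in $\N$ the set $P_{n+1}$ injects into $(\nabla 2)^{P_n\times W\times W}$ and maps onto $\Pow(P_n\times W)$.

We now work in $\N[G]$, where $P_0=W$ is countably infinite. The injections show, by induction on $n$, that each $P_n$ is in bijection with a pure set of rank below $\omega+\omega$. Every subset of $P_n$ has a name in $\N$ which is a subset of $P_n\times\mathbb P$, so the surjections show that $P_{n+1}$ maps onto the full power set of $P_n$. By induction, $P_n$ maps onto the level $V_{\omega+n}$ of the pure sets. Every pure set of rank below $\omega+\omega$ is contained in one of these levels, so it is a surjective image of a subset of some $P_n$. A pure copy of that subset is projective in $\N[G]$, and hence also among the pure sets.
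\end{proof}

\section{The r\^ole of foundation}

Independence results proved with atoms can often be transferred to $\ZF$ by replacing the atoms with sets of generic subsets of suitable cardinals. In this section we show that the presentation axiom resists this treatment.

\subsection{A diagonal argument.} Assume that $\PAx$ holds and that the axiom of choice fails. A projective cover of a set which cannot be well-ordered cannot be well-ordered itself. So we may fix a projective set $X$ which cannot be well-ordered.

\begin{defi}
A set is \emph{thin} if $X$ does not inject into it. For a set $S$, we say that $Y$ is \emph{$S$-covered} if it is the union of a family $(F_s)_{s\in S}$ of thin sets.
\end{defi}

Well-orderable sets are thin. Since $X$ is projective, surjective images of thin sets are thin. Hence surjective images of $S$-covered sets are $S$-covered.

\begin{lemm}\label{diagonal}
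For every set $S$ there is a set which is not $S$-covered.
\end{lemm}
\begin{proof}
Let $e\colon P\to S$ be a surjection with $P$ projective, and suppose that $X^P$ is the union of thin sets $F_s$. For $p\in P$ the set $X_p=\{u(p):u\in F_{e(p)}\}$ is thin, so it is a proper subset of $X$. Choose $u\in X^P$ with $u(p)\notin X_p$ for all $p$. There is a $p$ with $u\in F_{e(p)}$, and then $u(p)\in X_p$, a contradiction.
\end{proof}

Choice is said to have \emph{small violations} if there is a set $S$ such that every non-empty set is a surjective image of $S\times\alpha$ for some ordinal $\alpha$. In that case every set is $S$-covered, so the lemma contains the theorem of Blass mentioned in the introduction. As we have not used foundation, it also shows that $\N$ is not a permutation model over a set of atoms.

\subsection{The Kinna--Wagner principle.} The Kinna--Wagner principle is equivalent to the statement that every set injects into the power set of an ordinal. It is the case $n=1$ of the hypothesis of Theorem \ref{kw} below, which, unlike small violations of choice, allows choice to fail in a proper class of different ways. We keep the assumptions and the set $X$ of the previous subsection.

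\begin{lemm}\label{power}
If $Y^{X\times X}$ is $S$-covered, then $\Pow(Y)$ is $\Pow(S\times\Pow(X\times X))$-covered.
\end{lemm}
\begin{proof}
Let $Y^{X\times X}$ be the union of thin sets $F_s$, and define the \emph{trace} of a subset $a\subseteq Y$ to be
\[ \{\,(s,z^{-1}(a)) : s\in S,\ z\in F_s\,\}. \]
It suffices to show that the subsets with a given trace form a thin set. Suppose that $(a_p)_{p\in X}$ are distinct subsets with the same trace. As $X\times X$ is projective, there is a function $z\colon X\times X\to Y$ such that $z(p,q)$ lies in the symmetric difference of $a_p$ and $a_q$ whenever $p\neq q$. Then $p\mapsto z^{-1}(a_p)$ is injective. Take $s$ with $z\in F_s$, and fix $p_0\in X$. Since the traces agree, this injection takes its values in $\{w^{-1}(a_{p_0}):w\in F_s\}$. But that set is a surjective image of $F_s$, and is therefore thin.
\end{proof}

\begin{theo}[$\ZF$]\label{kw}
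Suppose that $0^\sharp$ does not exist, and that there is an $n<\omega$ such that every non-empty set is a surjective image of $\Pow^n(\kappa)$ for some ordinal $\kappa$. Then $\PAx$ implies the axiom of choice.
\end{theo}
\begin{proof}
Suppose not, and fix $X$ as above. We prove by induction on $n$ that for each set $Z$ there is a set $S$ such that $(\Pow^n(\kappa))^Z$ is $S$-covered for \emph{all} ordinals $\kappa$. For $Z=1$ it then follows from our hypothesis that every set is $S$-covered, contradicting Lemma \ref{diagonal}.

For $n=0$, let $\theta\geq\omega_1$ be an ordinal which is not a surjective image of $Z$, and let $\theta'$ be an ordinal which does not inject into $\theta$. The range $B$ of a function $Z\to\kappa$ has order type less than $\theta$. Jensen's covering theorem \cite[Theorem 18.30]{jech} says that, if $0^\sharp$ does not exist, every set of ordinals $B$ is contained in a constructible set of cardinality at most $|B|+\aleph_1$. Applied in the model $L[B]$ of ZFC, it gives a constructible set $D$ with $B\subseteq D\subseteq\kappa$ and of order type less than $\theta'$. So our function has the form $e_D\circ s$, where $e_D$ is the increasing enumeration of $D$ and $s\colon Z\to\theta'$. For fixed $s$, the functions of this form can be well-ordered by means of the order of $L$. Hence $\kappa^Z$ is $(\theta')^Z$-covered.

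For the induction step, note that $(\Pow^{n+1}(\kappa))^Z\cong\Pow(Y)$ with $Y=Z\times\Pow^n(\kappa)$. By the induction hypothesis there is a set $S$ such that $(\Pow^n(\kappa))^{X\times X}$ is $S$-covered for all $\kappa$. Then $Y^{X\times X}$ is $(Z^{X\times X}\times S)$-covered for all $\kappa$, and Lemma \ref{power} completes the proof.
\end{proof}

So if there is a model of $\ZF+\PAx$ in which choice fails, then either it contains $0^\sharp$, or no finite number of power sets above the ordinals suffices to code all its sets. We do not know whether such a model exists.

\end{document}
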